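\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,slashed}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{$B-\bar B$ Mixing and Rare $B$ Decays in the Topflavour Model
at One Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the complete one-loop short-distance amplitudes for
$B_q-\bar B_q$ mixing, $b\to q\nu\bar\nu$ and $B_q\to\ell^+\ell^-$ in the
topflavour model, at order $1/M_{W'}^2$. The Higgs doublet belongs to the
SU(2) of the third generation and quark mixing comes from the down sector.
The results are in closed form, with full dependence on the gauge couplings,
the top mass and the scalar sector. For $M_{W'}=20$ TeV and couplings
$g_h$ from 0.9 to 3.3, electroweak loops change the tree-level relation
between the new contributions to mixing and to $B_q\to\mu^+\mu^-$ by
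7 to 25\%. They also give the leading new contribution to
$B_q\to\tau^+\tau^-$.
\end{abstract}

\maketitle

\section{Introduction}

The oscillations and leptonic decays of neutral $B$ mesons are now
precision tests of the flavour dynamics of the third generation.
The measured values are \cite{pdg}
\begin{equation}
\Delta M_d\simeq0.507~{\rm ps}^{-1},\quad
\Delta M_s\simeq17.77~{\rm ps}^{-1},\quad
Br(B_s\to\mu^+\mu^-)=(3.34\pm0.27)\times10^{-9}.
\end{equation}
These observables and the decays $b\to q\nu\bar\nu$, $q=d,s$, are governed
by three functions \cite{inami},
\begin{equation}
\cL=-\frac{G_F^2m_W^2}{4\pi^2}\Big\{\xi_t^2\,S\,(\bar q_L\gamma_\mu b_L)^2
+8\xi_t\,\bar q_L\gamma_\mu b_L\sum_\ell
\big[X_\ell\,\bar\nu_{\ell L}\gamma^\mu\nu_{\ell L}
+\tfrac12Y_\ell\,\bar\ell\gamma^\mu\gamma_5\ell\big]\Big\},
\label{def}
\end{equation}
where $\xi_t=V_{tq}^*V_{tb}$. We have left out the vector lepton current,
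whose matrix element for $B_q\to\ell^+\ell^-$ vanishes.

The topflavour model gives the third generation its own weak SU(2)
\cite{lima,topflavour}, and its $Z'$ changes flavour at tree level.
Lee and Lee \cite{leelee} found that this can alter $\Delta M_q$
substantially. They included the tree diagrams and one class of loops, the
$W$--$W'$ boxes. The tree-level analysis was extended in Refs.~\cite{later}.
The model has since returned under the name of flavour deconstruction
\cite{davighi,capdevila,gosnay}. The most complete studies of its $B$ physics
\cite{davighi,capdevila} match it at tree level onto the effective theory of
the Standard Model (SM) and include loops through renormalization-group
running. Ref.~\cite{davighi} excludes masses below 9 TeV.

Since the third-generation coupling may be large and the SM amplitudes are
themselves loops, a complete one-loop calculation is called for.
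Several ingredients exist. The QCD correction to $Z'$ exchange is known
\cite{girrbach}, as is the one-loop matching of dimension-six operators at
the weak scale \cite{weak,endo}. There are general formulas for loop-induced
rare decays \cite{bishara} and a one-loop matching of a flavour-universal
vector triplet \cite{brivio}. The calculation closest in spirit to ours is
the next-to-leading-order treatment of SU(4) leptoquark models \cite{fuentes}.
To our knowledge, the heavy-scale loops of the topflavour model, and hence
its full one-loop amplitudes, have not been obtained.

Here we calculate all one-loop terms of $S$, $X_\ell$ and $Y_\ell$ at order
$1/M_{W'}^2$. As in Ref.~\cite{leelee}, the up-type gauge eigenstates are
mass eigenstates. Unlike that paper, and following
Refs.~\cite{davighi,capdevila}, we put the Higgs doublet with the third
generation. This makes the top Yukawa coupling renormalizable, which a finite
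prediction requires.

Section II defines the model and the method. Section III treats mixing and
leads to Eq.~(\ref{S}). Section IV treats the rare decays and leads to
Eqs.~(\ref{X}) and (\ref{Y}). Checks and conclusions are in Section V.

\section{The Model}

The electroweak group is $SU(2)_l\times SU(2)_h\times U(1)_Y$, with couplings
$g_l=g/\cos\phi$, $g_h=g/\sin\phi$ and $g'$. A doublet has the label $n=1$
if it belongs to $SU(2)_l$ and $n=0$ if it belongs to $SU(2)_h$. The first two
generations have $n=1$. The third generation and the Higgs doublet $H$ have
$n=0$. A bidoublet $\Sigma=f+\sigma+i\pi^I\tau^I$ breaks the two factors to
their diagonal subgroup:
\begin{equation}
\cL\supset\tfrac14{\rm tr}|D\Sigma|^2
-\frac{m_\sigma^2}{8f^2}(\det\Sigma-f^2)^2
-\frac\eta2(\det\Sigma-f^2)H^\dagger H
-(y_t\bar Q_3\tilde Ht_R+{\rm H.c.}).
\end{equation}
We take $f,m_\sigma\gg v$, where $\langle H^0\rangle=v/\sqrt2$. The other
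fermion masses are neglected, as are the heavier states that generate them.

Define
\begin{equation}
G^2=g_l^2+g_h^2,\qquad c=\cos^2\phi,\qquad \kappa=G(2c-1).
\end{equation}
The heavy triplet $W'^I$ has mass $M=Gf/2$ and couples to the isospin current
of a doublet with strength $\zeta=G(c-n)$. The two values $\zeta_h$ and
$\zeta_l$ obey
\begin{equation}
\zeta^2=\kappa\zeta+g^2,\qquad \kappa^2=G^2-4g^2.
\label{quad}
\end{equation}
The $W'W'W'$ coupling is $\kappa$, the $W'W'W$ coupling is $g$, and there is
no $W'WW$ coupling. The scalar couplings follow from
\begin{equation}
D\sigma=\partial\sigma+\tfrac G2W'\!\cdot\pi,\qquad
D\pi=\partial\pi+(gW+\tfrac\kappa2W')\times\pi-\tfrac G2(f+\sigma)W'.
\label{link}
\end{equation}

All interactions that we keep respect a $U(2)\times U(1)$ symmetry of the
quark doublets. A $b\to q$ line is therefore $\xi_t$ times the difference
between a third-generation line and a light one. We denote this difference by
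$[\cdots]_{h-l}$, so that $[\zeta]_{h-l}=G$ and $[\zeta^2]_{h-l}=G\kappa$.
Since $u,c,e,\mu$ all have $n=1$, the unitary matrix $V$ is the one measured
in semileptonic decays to light leptons.

Let $j_h$ and $j_l$ be the two isospin currents, with the Higgs current
included in $j_h$. Exchange of $W'$ gives
$-(\zeta_hj_h+\zeta_lj_l)^2/2M^2$. As is customary for universal theories
\cite{barbieri}, we use the equation of motion
$E_\mu\equiv D^\nu W_{\nu\mu}=-g(j_h+j_l)_\mu$ to rewrite this as
\begin{equation}
\cL_6=-\frac{G^2}{2M^2}\,{\cal J}^I_\mu{\cal J}^{I\mu},\qquad
{\cal J}=j_l+\frac cg\,E .
\label{L6}
\end{equation}
At tree level and zero momentum, a factor $E$ acts only through the photon
pole. This supplies a flavour-diagonal vector current, which does not enter
Eq.~(\ref{def}). Only $j_l^2$ remains, and we can write
\begin{equation}
S=S_0+\frac{\lambda}{g^2}(16\pi^2+\delta_S),\quad
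X_\ell=X_0+\frac{\lambda}{4g^2}(16\pi^2n+\delta_X),\quad
Y_\ell=Y_0+\frac{\lambda}{4g^2}(16\pi^2n+\delta_Y).
\label{param}
\end{equation}
Here $n$ is the label of the lepton, $g^2=4\sqrt2G_Fm_W^2$, and
$\lambda=v^2/f^2$ at lowest order. The terms with $16\pi^2$ are the known
tree-level results \cite{davighi,capdevila}. Our task is to find the
$\delta$'s.

We expand each loop integral in a hard region, $k\sim M$, and a soft region,
$k\sim m_W$ \cite{regions}. The hard parts are coefficients of gauge-invariant
operators and can be computed at $v=0$. The soft parts are one-loop matrix
elements of $\cL_6$. On shell the two are separately gauge independent. We use
the background Feynman gauge \cite{bfm} for the first and the unitary gauge for
the second. Hard penguin diagrams and hard $W$--$W'$ mixing give operators
proportional to $E$ or to its hypercharge and colour analogues. They drop out
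for the reason just given.

We work in $d=4-2\eps$ with anticommuting $\gamma_5$ and omit a factor
$1/16\pi^2$ from every loop. The symbol $\int$ denotes the Euclidean loop
integral, normalized by
$\int(k^2+M^2)^{-2}=L\equiv1/\bar\eps+\ln(\mu^2/M^2)$. Then
\begin{equation}
\int\frac1{k^2(k^2+M^2)}=L+1,\quad
\int\frac{M^2}{k^2(k^2+M^2)^2}=1,\quad
\int\frac{M^2}{k^4(k^2+M^2)}=-(L+1).
\label{ints}
\end{equation}
We also use $\ell_{W,Z}=\ln(M^2/m_{W,Z}^2)$, $L_{W,Z}=L+\ell_{W,Z}$,
$x=m_t^2/m_W^2$, $r=m_\sigma^2/M^2$ and $\theta=(d-1)/d$.
With $s^2=\sin^2\theta_W$ and $g_Z^2=g^2+g'^2$, the $Z$ charges of
$d_L$, $\ell_L$ and $\ell_R$ are $a_d=-\frac12+\frac13s^2$,
$a_L=-\frac12+s^2$ and $a_R=s^2$.

One formula covers all the box diagrams. Let a single exchange between two
chiral currents give $\cL=j^\mu(Ag_{\mu\nu}+Bk_\mu k_\nu/k^2)j'^\nu$.
A ladder $(+)$ or crossed $(-)$ box of two exchanges, with internal fermion
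masses $m_{1,2}$, gives $j\cdot j'$ times
\begin{equation}
\pm\int\frac{k^2\,(\rho_\pm AA'+AB'+BA'+BB'/d)}{(k^2+m_1^2)(k^2+m_2^2)} .
\label{box}
\end{equation}
The numbers $d\rho_\pm$ come from reducing products of three Dirac matrices,
for which we use the standard prescription \cite{weisz}. It gives
$(\rho_+,\rho_-)=(4+\eps,\,1-\frac32\eps)$ for equal chiralities and
$(1+\frac32\eps,\,4-2\eps)$ for opposite ones. The isospin factors of the two
boxes are $\frac3{16}\mp\frac12T^I\otimes T^I$.

\section{$B-\bar B$ Mixing}

The SM function \cite{inami} can be written as
\begin{equation}
S_0=\frac x4\left[1+\frac{3(2F-1)}{x-1}\right],\qquad
F=\frac{x^2\ln x}{(x-1)^2}-\frac x{x-1}.
\end{equation}
The hard corrections are the $W'$ self-energy, its vertices, and boxes.

{\it Self-energy.} Write the inverse propagator as $p^2-M_0^2+\Pi(p^2)$.
With $D=tm_1^2+(1-t)m_2^2-t(1-t)p^2$ and in units $M=1$, let
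\begin{equation}
B_0=L-\int_0^1\!dt\,\ln D,\qquad
B_{00}=\frac12\int_0^1\!dt\,D\,(L+1-\ln D).
\end{equation}
Up to constants, a pair of fields coupled to the background $W'$ with strength
$\gamma$ contributes to $\Pi$ as follows.
\begin{itemize}
\item Two vectors and their ghosts give $-\gamma^2[4(d-2)B_{00}+8p^2B_0]$.
There is one $W'W'$ pair with $\gamma=\kappa$ and two $W'W$ pairs with
$\gamma=g$.
\item Two scalars give $-4\gamma^2B_{00}$. By Eq.~(\ref{link}), $\pi\pi$ has
$\gamma=\kappa/2$ and $\pi\sigma$ has $\gamma=G/2$.
\item A vector and a scalar give $\gamma^2B_0$. The pair $W'\sigma$ has
$\gamma=GM$, two $W'\pi$ pairs have $\gamma=\kappa M$, and two $W\pi$ pairs have
$\gamma=2gM$.
\end{itemize}
The $\pi^I$ have mass $M$ in this gauge, so the sum is
\begin{align}
\Pi_{\rm heavy}={}&-\kappa^2\big[(4d-7)B_{00}+(8p^2-2)B_0\big]_{M,M}
-2g^2\big[4(d-2)B_{00}+(8p^2-4)B_0\big]_{M,0}\nonumber\\
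&+G^2\big[B_0-B_{00}\big]_{M,m_\sigma}.
\end{align}
For masses $(M,M)$ one has $B_0(0)=L$. Between $p^2=0$ and $1$, $B_0$ changes
by $2-\pi/\sqrt3$ and $B_{00}$ by $-L/12+4/9-\pi/(4\sqrt3)$. For $(M,0)$ the
corresponding numbers are $L+1$, $1$ and $-L/12-7/72$. At $p^2=1$ each of the
twelve fermion doublets adds $\frac13\zeta^2(L+\frac53)$ to the real part, and
$H$ adds $\frac16\zeta_h^2(L+\frac83)$. Hence
$\Delta\equiv{\rm Re}[\Pi(M^2)-\Pi(0)]/M^2$ equals
\begin{equation}
\Delta=-\Big(\frac{17}3\zeta_h^2+\frac92\zeta_l^2\Big)L
+\Big(\frac{11\sqrt3\,\pi}4-\frac{50}3\Big)\kappa^2-\frac{214}9g^2
+\frac83\zeta_h^2+\frac{40}9\zeta_l^2+G^2h(r),
\label{Delta}
\end{equation}
where
\begin{equation}
h(r)=\frac1{12}+\int_0^1\!dt\,\big[u(t^2+r-rt)-u(t+r-rt)\big],\qquad
u(D)=\Big(\frac D2-1\Big)\ln D .
\end{equation}
Tadpoles cancel in $\Delta$. From now on $M$ is the pole mass. The self-energy
multiplies all the tree amplitudes, so we absorb it by defining
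\begin{equation}
\lambda=\frac{G^2(\mu)}{4\sqrt2\,G_FM^2}\Big(1-\frac{\Delta}{16\pi^2}\Big),
\label{lambda}
\end{equation}
with $\overline{\rm MS}$ couplings and the pole of $\Delta$ subtracted.
This $\lambda$ is independent of $\mu$, because
$16\pi^2dG^2/d\ln\mu^2=-\frac{17}3g_h^4-\frac92g_l^4$ and
$g_{h,l}^4=G^2\zeta_{h,l}^2$.

{\it Hard vertices.} A gauge boson of mass $m$ and unit coupling adds
$\nu\slashed p$ to the kinetic term of a fermion, where
$\nu=\frac{2(d-2)}d\int(k^2+m^2)^{-2}$. A constant background field shifts the
momentum of each line by its charge. After wave-function renormalization, the
vertex correction is thus $\nu$ times the sum of the internal charges minus the
external one. When the background turns $W'$ into $W$, $\nu$ is replaced by its
average $\bar\nu$ over $0<m^2<M^2$, which amounts to $L\to L+1$. Using
$T^JT^IT^J-T^JT^JT^I=-T^I$ and Eq.~(\ref{quad}), we get
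\begin{equation}
\delta\zeta=(\kappa\zeta^2-\zeta^3)\,\nu+2g^2\zeta\,\bar\nu
=g^2\zeta\,(2\bar\nu-\nu).
\label{vertex}
\end{equation}
For fermions $\nu=L-\frac12$, so $\delta\zeta=g^2\zeta(L+\frac32)$.

{\it Hard boxes.} Write the one-loop interaction of two fermion doublets as
$-(\zeta_1\zeta_2/M^2)(C_3\,T^I\otimes T^I+C_1)$. By Eqs.~(\ref{ints}) and
(\ref{box}), the $W'W$ boxes contribute $-g^2(5L+\frac92)$ to $C_3$. Adding
the two vertices and the $W'W'$ and $W'B$ boxes gives
\begin{align}
C_3&=\tfrac52\zeta_1\zeta_2-g^2(3L+\tfrac32)
+g'^2\,{\sf y}_1{\sf y}_2\,(6L+11),\nonumber\\
C_1&=-\tfrac9{16}\zeta_1\zeta_2+\tfrac3{16}g^2(6L+11),
\label{C31}
\end{align}
where ${\sf y}_i$ are hypercharges. Gluons enter like $B$, with colour factor
$1/3$ for the mixing operator, in agreement with Ref.~\cite{girrbach}. Two
down-type lines select $C_3+4C_1$, and the flavour differences replace
$\zeta_1\zeta_2$ by $\kappa^2$. Therefore
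\begin{equation}
\delta_S^{\rm hard}=\frac{\kappa^2}4+g^2\Big(\frac32L+\frac{27}4\Big)
+\Big(\frac{g'^2}{36}+\frac{g_s^2}3\Big)(6L+11).
\label{Shard}
\end{equation}

{\it Soft boxes.} Let $z=k^2/m_W^2$ be Euclidean, $\omega=z/(1+z)$, and
$\langle\cdots\rangle=m_W^{-4}\int(\cdots)$. We need
$J_p=\langle(1+z)^{-p}(z+x)^{-1}\rangle$ and $K_p=-dJ_p/dx$, where
\begin{equation}
J_0=-x(L_W+1-\ln x),\quad J_1=L_W-\frac{x-1}xF,\quad
J_2=\frac Fx,\quad J_3=\frac{1-2J_2}{2(x-1)}.
\end{equation}
Charged SM exchange has $A=-g^2/[2m_W^2(1+z)]$ and $B=zA$. The linear part of
$E$ is transverse, so between doublets $n_1$ and $n_2$ Eq.~(\ref{L6}) adds
\begin{equation}
A'=-\frac{G^2}{2M^2}(n_1-c\omega)(n_2-c\omega),\qquad
A'+B'=-\frac{G^2}{2M^2}\,n_1n_2 .
\end{equation}
Either exchange can carry the insertion. Eq.~(\ref{box}) then gives
$\pm g^2G^2{\cal B}_\pm/2M^2$, with
\begin{equation}
{\cal B}_\pm=\left\langle
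\frac{z\{(\rho_\pm+z)n_1n_2
+(\rho_\pm-1+\theta z)\,c\omega\,(c\omega-n_1-n_2)\}}
{(1+z)(z+x_1)(z+x_2)}\right\rangle .
\label{Bpm}
\end{equation}
Here $x_i=x$ for an internal top and $x_i=0$ otherwise. Mixing involves the
crossed box. The flavour difference of $2g^2{\cal B}_-$ on both lines is
\begin{equation}
\delta_S^{\rm box}=g^2\big[-3-4c\,\theta x(J_1-J_2)
+\tfrac32c^2x^2(K_1-2K_2+K_3)\big].
\label{Sbox}
\end{equation}
For a $Z$ exchanged across the neutral contact term, the longitudinal parts
cancel between the ladder and crossed boxes. This leaves
\begin{equation}
\delta_S^{Z}=-2(\rho_+-\rho_-)g_Z^2a_d^2(L_Z+1)=-g_Z^2a_d^2(6L_Z+11).
\label{SZ}
\end{equation}
The photon and gluon integrals are scaleless.

{\it Soft vertices.} A $W$ loop adds $\frac12g^2\Lambda(x_i)\slashed p$ to a
fermion kinetic term. Routing $p$ through the $W$ propagator gives
\begin{equation}
\Lambda(x)=2\theta\left\langle\frac{z(2+z)}{(1+z)^2(z+x)}\right\rangle
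=-\frac32-2\theta x(J_1+J_2).
\end{equation}
The $W^+W^-$ part of $E^3$ is the ordinary trilinear gauge vertex. By the Ward
identity, $E^3/g$ therefore has the zero-momentum vertex $g^2\Lambda(x_i)T_3$.
The current $j_l^3$ changes sign on the internal fermion, so its vertex and
wave-function corrections add up to $-g^2\Lambda(0)\,nT_3$. For $Z$ and photon
loops the two cancel. The vertex of ${\cal J}^3$ is thus
\begin{equation}
nT_3\;\longrightarrow\;nT_3+g^2\big[\tfrac32n+c\Lambda(x_i)\big]T_3 .
\label{J3}
\end{equation}
The two flavour-changing vertices give
\begin{equation}
\delta_S^{\rm vert}=g^2\big[3+4c\,\theta x(J_1+J_2)\big].
\label{Svert}
\end{equation}

{\it Input parameters.} Eq.~(\ref{L6}) implies $\sqrt2G_F=(1+\lambda)/v^2$ and
$m_W^2=\frac14g^2v^2(1-c^2\lambda)$ in terms of Lagrangian parameters.
An SM loop amplitude is proportional to $(g^2/v^2)\,\Phi(4m_t^2/g^2v^2)$, with
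$\Phi=S_0$, $X_0$ or $Y_0$. Expressing it through the measured $G_F$ and $m_W$
adds
\begin{equation}
\delta\Phi=\lambda\big[-2\Phi+c^2(\Phi-x\Phi')\big].
\label{input}
\end{equation}

We now add Eqs.~(\ref{Shard}), (\ref{Sbox}), (\ref{SZ}), (\ref{Svert}) and
(\ref{input}). The sum simplifies with
$g_Z^2a_d^2=\frac14g^2+\frac1{36}g'^2-\frac19e^2$ and
$S_0-xS_0'+\frac32x^2(K_1-2K_2+K_3)=3x^2J_3$. The result is
\begin{equation}
\boxed{\begin{aligned}
\delta_S={}&\frac{G^2}4
+g^2\Big[3+6cF+\frac{3c^2x(x-2F)}{2(x-1)}-2S_0\Big]
-6g_Z^2a_d^2\,\ell_Z\\
&+\Big(\frac{g_s^2}3+\frac{e^2}9\Big)(6L+11).
\end{aligned}}
\label{S}
\end{equation}
The only pole left is the QCD and QED pole of the low-energy operator, and we
subtract it minimally.

Eq.~(\ref{S}) completes the $W$--$W'$ box of Ref.~\cite{leelee} to a
gauge-independent amplitude. The tree-level ratio
$(S-S_0)/S_0=2\sqrt2\pi^2\lambda/(G_Fm_W^2S_0)$ does not depend on the Higgs
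assignment. It agrees with Ref.~\cite{capdevila} and is twice the value in
Ref.~\cite{leelee}.

\section{Rare Decays of $B$ Mesons}

The SM functions are \cite{inami}
\begin{equation}
Y_0=\frac{x+3F}8,\qquad X_0=Y_0+\frac34\Big(1-\frac Fx\Big).
\end{equation}
The new amplitudes interfere with these, so the rates change at order $\lambda$.
We write $w=c-n$ for the lepton, whose coupling to $W'$ is then $Gw$.

{\it Hard $Z$ coupling.} Besides Eq.~(\ref{C31}) we need the flavour-changing
$Z$ coupling. A constant $Z$ field is gauge equivalent to a Higgs field
$H^0\propto e^{-ip\cdot x}$. It is therefore enough to compute forward scattering
of $H^0$ on a zero-momentum $d_L$, to first order in $p$. The tree amplitude is
$-\zeta_1\zeta_h|H^0|^2\slashed p/2M^2$. It has four corrections.

(i) The $p$-dependent part of the scalar self-energy is
$-[(L+1)p_e^2+(L+\frac12)\,p_e\!\cdot p_i]$. Here $p_e$ is the momentum of the
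external line and $p_i$ is the sum of the internal ones, which a background
shifts differently. Eq.~(\ref{vertex}) therefore holds with
$\nu=-\frac12(L+\frac12)$, and $\delta\zeta_h=-\frac12g^2\zeta_h(L+\frac52)$.

(ii) In the ladder box, with Minkowski momenta,
$(2\slashed p-\slashed k)\slashed k(2\slashed p-\slashed k)/(p-k)^2$ averages to
$-2(2-1/d)\slashed p$. The crossed box has the opposite sign, and the seagull
diagram does not depend on $p$. Hence Eq.~(\ref{box}) applies with
$\rho_+=\rho_-=2-1/d$. The hypercharge boxes cancel, and the relative correction
is $\frac74\zeta_1\zeta_h-g^2(\frac72L+\frac{13}4)$.

(iii) The background $W'$ can split into $W'\sigma$, with both absorbed by the
Higgs line. The two orderings give the relative correction
\begin{equation}
\frac32\eta fGM\int\frac1{k^2(k^2+M^2)(k^2+m_\sigma^2)}
=3\eta\,\frac{\ln r}{r-1}\equiv P .
\end{equation}

(iv) The top Yukawa coupling enters through
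$b_L+W'^+(k)+H^0(p)\to t_R$. Exchange of $t_L$ and of $H^+$ gives
\begin{equation}
{\cal A}^\mu=\frac{y_t\zeta_hH^0}{\sqrt2}
\left[\frac{\slashed k\gamma^\mu}{k^2}-\frac{(k+2p)^\mu}{(k+p)^2}\right].
\end{equation}
The loop contains
$\bar{\cal A}_\mu(\slashed k+\slashed p){\cal A}^\mu/(k+p)^2$. In units of
$\slashed p/k^4$, the square of the first term, the cross terms and the square
of the second term average to $d-2$, $8/d-6$ and $1-2/d$. The amplitude is then
\begin{equation}
\frac{y_t^2\zeta_h^2|H^0|^2}2\,\frac{(d-1)(d-6)}d
\int\frac{\slashed p}{k^4(k^2+M^2)}
=\frac{y_t^2\zeta_h^2|H^0|^2}{2M^2}\Big(\frac32L+\frac{11}4\Big)\slashed p .
\end{equation}

Exchange of a $Z$ replaces the Higgs isospin current by minus the weak neutral
current of the lepton. At tree level this contributes $c$ to the factor $n$ in
Eq.~(\ref{param}), and direct $W'$ exchange contributes $-w$. With
$y_t^2=g^2x/2$, the hard terms are
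\begin{equation}
\delta^{\rm hard}_{X,Y}=c\big[\tfrac74G\kappa c-3g^2(L+1)+P\big]
-c^2g^2x\big(\tfrac34L+\tfrac{11}8\big)-w\,(C_3\mp4C_1).
\label{XYhard}
\end{equation}
Here $C_{3,1}$ are taken at $\zeta_1\zeta_2=G\kappa w$ and
${\sf y}_1{\sf y}_2=-\frac1{12}$. Upper signs refer to $X$ and lower signs
to $Y$.

{\it Soft charged boxes and vertices.} Neutrinos require the ladder box and
charged leptons the crossed one. The contribution is
$-2g^2[{\cal B}_\pm]_{h-l}$, which by Eq.~(\ref{Bpm}) is
\begin{align}
\delta^{\rm box}_{X,Y}=2g^2\big\{&n\beta_\pm-c\gamma_\pm
-cnx\,[(\rho_\pm-1)J_2+\theta(J_1-J_2)]\nonumber\\
&+c^2x\,[(\rho_\pm-1)(J_2-J_3)+\theta(J_1-2J_2+J_3)]\big\}.
\label{XYbox}
\end{align}
The massless integrals are $\beta_\pm=(\rho_\pm-1)(L_W+1)$ and
$\gamma_\pm=(\rho_\pm-1)L_W-\theta(2L_W+1)$, that is,
\begin{equation}
\beta_+=3L_W+4,\quad\beta_-=-\tfrac32,\quad
\gamma_+=\tfrac32L_W+\tfrac12,\quad\gamma_-=-\tfrac32L_W-2 .
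\end{equation}
Applying Eq.~(\ref{J3}) to the quark and lepton lines gives
\begin{equation}
\delta^{\rm vert}_{X,Y}=g^2\big[3n-\tfrac32c+2cn\,\theta x(J_1+J_2)\big].
\label{XYvert}
\end{equation}

{\it Soft $Z$ penguin.} A constant photon field is a pure gauge, so we may trade
the constant $Z$ field for a constant hypercharge field. The $W^\pm$ do not
couple to it. Closed $W$ loops are therefore absent, and closed $j_l$ loops are
scaleless. On the quark line, hypercharge is a conserved vector current plus
$\frac12\bar t_R\gamma^\mu t_R$, and only the latter can change flavour. Thus
$Z$ exchange acts as $(2/v^2)\,\bar t_R\gamma^\mu t_R$ times the lepton neutral
current. The $b\to q$ matrix element of $\bar t_R\gamma^\mu t_R$ is a single
diagram, equal to $\xi_t\,\bar q_L\gamma^\mu b_L$ times
\begin{equation}
-(d-2)\,m_t^2\int\frac{A'+B'/d}{(k^2+m_t^2)^2}.
\end{equation}
Setting $n_1=n_2=0$ in $A'$ and $B'$, we obtain
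\begin{equation}
\delta^{\rm peng}_{X,Y}=-g^2c^2(1-\eps)\,\theta x\,(K_0-2K_1+K_2).
\label{XYpeng}
\end{equation}

{\it Soft neutral boxes.} Consider a chiral lepton of charge $Q$ and $Z$ charge
$a$. At Euclidean momentum $k$, it couples to the transverse part of
${\cal J}^3$ with strength $nT_3-cs^2Q-ca\,k^2/(k^2+m_Z^2)$. We combine this
with a photon or $Z$ exchange in Eq.~(\ref{box}). The longitudinal parts again
cancel, and the correction to the tree-level strength is
\begin{equation}
N=-2(\rho_+-\rho_-)\,a\Big\{\big[(nT_3-cs^2Q)g_Z^2a_d+\tfrac13ce^2Q\big](L_Z+1)
-c\,g_Z^2a_d\,a\,L_Z\Big\}.
\label{N}
\end{equation}
This adds $2N_\nu$ to $\delta_X$ and $-2(N_{\ell_L}-N_{\ell_R})$ to $\delta_Y$.

It remains to add Eqs.~(\ref{XYhard}), (\ref{XYbox}), (\ref{XYvert}),
(\ref{XYpeng}), (\ref{N}) and (\ref{input}). The last of these needs
$4(Y_0-xY_0')=\frac32x^2K_2$ and $4(X_0-xX_0')=\frac32x^2K_2+6xJ_3$.
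The terms with $c^2$ combine through
\begin{equation}
2\theta(J_1-2J_2+J_3)-(1-\eps)\theta(K_0-2K_1+K_2)+\tfrac32xK_2
=\tfrac34J_1-\tfrac94J_2+\tfrac{11}8 .
\end{equation}
We find
\begin{equation}
\boxed{\begin{aligned}
\delta_X={}&\tfrac14G\kappa\,(7c^2-19w^2)+cP+3g_Z^2a_d\,(w\ell_Z-c)\\
&+g^2\Big\{(6n-3c)\ell_W+4n+\tfrac32c-3cnF
+\tfrac34c^2\big[x\ell_W+(6-x)F\big]-8X_0\Big\}
\end{aligned}}
\label{X}
\end{equation}
and
\begin{equation}
\boxed{\begin{aligned}
\delta_Y={}&\tfrac14G\kappa\,(7c^2-w^2)+cP
+6g_Z^2a_d\big[wa_L\ell_Z+2c(a_L^2+a_R^2)\big]\\
&+g^2\Big\{3c\,\ell_W+4n-\tfrac92c+3cnF
+\tfrac34c^2\big[x\ell_W-(x+2)F\big]-8Y_0\Big\}\\
&+\tfrac13e^2\big[n(6L+11)+6c\,\ell_Z-4cs^2(6L_Z+5)\big].
\end{aligned}}
\label{Y}
\end{equation}
The function $\delta_X$ is finite. The pole $2e^2(n-4cs^2)/\bar\eps$ of
$\delta_Y$ is the QED mixing of the tree-level vector operator into the axial
one, and we subtract it minimally.

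For numerical estimates we use $g^2=0.426$, $s^2=0.223$, $x=4.10$, $\eta=0$,
$\mu=m_Z$ and $M=20$ TeV. Table~\ref{tab} gives the corrections without the QCD
term of Eq.~(\ref{S}). The numbers in parentheses are obtained by setting
$\ell_Z=0$ at fixed $\ell_W-\ell_Z$. They are the parts that leading-logarithmic
running from $M$ to $m_Z$ does not produce.

\begin{table}[h]
\caption{The electroweak corrections $\delta/16\pi^2$ in percent, with the
non-logarithmic parts in parentheses. The tree-level value is 100 for $S$,
$Y_{e,\mu}$ and $X_{e,\mu}$, and zero for $Y_\tau$ and $X_\tau$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\sin^2\phi$ & 0.5 & 0.22 & 0.04\\
$g_h$ & 0.92 & 1.39 & 3.26\\ \hline
$S$         & $-3.4$ $(1.1)$  & $-2.4$ $(2.1)$  & $-0.4$ $(4.1)$\\
$Y_{e,\mu}$ & $3.4$ $(-1.2)$  & $10.5$ $(-0.8)$ & $24.7$ $(8.2)$\\
$Y_\tau$    & $5.6$ $(-3.0)$  & $12.3$ $(-3.0)$ & $24.9$ $(4.5)$\\
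$X_{e,\mu}$ & $16.0$ $(-1.7)$ & $16.3$ $(-0.8)$ & $26.5$ $(9.0)$\\
$X_\tau$    & $-7.2$ $(-2.7)$ & $-9.0$ $(-3.9)$ & $-24.6$ $(-19.9)$
\end{tabular}
\end{ruledtabular}
\end{table}

At tree level $S-S_0=4(Y_\mu-Y_0)$. At one loop this becomes
\begin{equation}
\frac{4(Y_\mu-Y_0)}{S-S_0}=1+\frac{\delta_Y-\delta_S}{16\pi^2},
\label{rule}
\end{equation}
in which $\lambda$ and the self-energy have dropped out. The electroweak
correction is 7\%, 13\% and 25\% for the three columns. At large $g_h$ its
leading term is $3g_h^2/32\pi^2$, which carries no logarithm.

The corrections matter more in the CKM-independent ratio
$Br(B_q\to\mu^+\mu^-)/\Delta M_q\propto Y_\mu^2/S$ \cite{buras}. In units of
$4\pi^2\lambda/g^2$, and before QCD corrections, its relative shift at tree level
is $2/Y_0-4/S_0=2.12-1.73=0.39$. The electroweak loops add $0.13$, $0.27$ and
$0.53$.

\section{Discussions and Conclusion}

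We have checked the calculation in four ways. First, the pole of
Eq.~(\ref{Delta}) matches the two gauge beta functions. The poles of the hard
and soft parts, which were computed in different gauges, cancel for all $c$, $n$
and $x$, apart from those required by low-energy QCD and QED.

Second, the box and penguin formulas reproduce $S_0$, $X_0$ and $Y_0$ when only
SM exchanges are inserted. The hard vertex and box rules, applied to SM muon
decay and converted to the conventional Feynman gauge, give Sirlin's term
$6+\frac{7-4s^2}{2s^2}\ln(1-s^2)$ \cite{sirlin}.

Third, the $x$ dependence of Eq.~(\ref{S}) also follows from the Feynman-gauge
formula (2.24) of Ref.~\cite{endo}, with its index 3 read as the top quark. One
must add the input shift in that operator basis, $2(c^2-1)g^2S_0$, and the boxes
with one top and one light quark, $4c(c-1)g^2x\ln x/(x-1)$, which that formula
does not contain.

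Fourth, the finite Higgs terms can be tested without separating regions. Set
$g'=y_t=\eta=0$ and $n=0$, and use the unitary gauge for all vectors. Let
$\cG_{hh}$ and $\cG_{hl}$ be the transverse Euclidean propagators of the fields
$g_hW_h$ and $g_lW_l$. Both equal $\cG_0=4/v^2$ at $k=0$, and
$\frac14f^2(\cG_{hh}-\cG_{hl})=k^2\cG_{hl}/g_l^2$. At zero momentum the lepton
sources a field with $g_hW_h=g_lW_l$, which is a pure gauge except in the Higgs
kinetic term. The $b\to q$ line sources a field with $W_h=0$. In the
isospin-triplet amplitude only the lepton vertex and the boxes survive:
\begin{align}
\frac{\delta_X+\delta_Y}2
&=\frac1{g_l^2}\int\cG_{hl}\Big\{2\theta(\cG_{hl}+\cG_0)
-\big[\tfrac34(\cG_{hh}+\cG_{hl})+2\theta\cG_0\big]\Big\}\nonumber\\
&=-\frac3{4g_l^2}\int\cG_{hl}\,(\cG_{hh}-\cG_{hl}).
\end{align}
For $v\to0$ one has $\cG_{hl}=g^2M^2/[k^2(k^2+M^2)]$ and
$\cG_{hh}-\cG_{hl}=cG^2/(k^2+M^2)$, and the result is $-\frac34c^2G^2$.
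Eqs.~(\ref{X}) and (\ref{Y}) give $-\frac34G\kappa c^2-\frac32g^2c$, which is the
same because $g^2=G^2c(1-c)$.

The result has three limitations. It is of fixed order, so in a fit the
logarithms should be resummed and the known higher-order SM corrections added.
We have not computed the vector coefficient $C_9$ of $b\to q\ell^+\ell^-$.
Finally, the result assumes the Higgs assignment and quark alignment of
Section II. If $H$ belongs to $SU(2)_l$, as in Ref.~\cite{leelee}, the top mass
comes from the operator $\bar Q_3\Sigma\tilde Ht_R$. Its loop needs the
counterterm $\bar Q_3\Sigma\,i\slashed D(\Sigma^\dagger Q_3)$, which shifts the
flavour-changing coupling. The finite top-quark terms then depend on the
ultraviolet completion. Mixing of the top with light up-type quarks also
requires operators of dimension five.

In conclusion, Eqs.~(\ref{param}), (\ref{lambda}), (\ref{S}), (\ref{X}) and
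(\ref{Y}) give $B_q-\bar B_q$ mixing, $b\to q\nu\bar\nu$ and
$B_q\to\ell^+\ell^-$ through one loop at order $\lambda$. In our examples the
electroweak correction to mixing is only a few percent once it is expressed
through $\lambda$. The corrections to the rare decays reach a quarter of the
tree-level effect, and terms without logarithms reach a fifth. A test of the
model through the correlation of these observables should therefore use
Eq.~(\ref{rule}) in place of its tree-level form.

\end{document}
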